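\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Collineation varieties without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gesmundo and Keneshlou proved that the minors of size $k$ of a matrix pencil parameterize a rational normal curve of degree $k-p$, where $p$ is the degree of their base locus. We give a half-page proof of this theorem based on the Laplace expansion. As an application, we determine the varieties parameterized by the minors of size $2$ of a net of matrices of any size.
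\end{abstract}

\maketitle

\section{Introduction}

One way to tell two tensors apart is to attach projective varieties to them and compare the varieties. A tensor of order three is a matrix of linear forms, and natural candidates are the varieties parameterized by its minors of a fixed size. These are the \emph{collineation varieties} of Gesmundo and Keneshlou \cite{GK}. They include the reciprocal varieties of algebraic statistics \cite{FMS}, and they are closely related to the characteristic numbers of tensors \cite{CM}.

In \cite{GK}, collineation varieties are classified for all pencils and for nets of small matrices, starting from normal forms of the tensors. In this note, we show that normal forms are not needed.
\begin{itemize}
\item We give a new proof of the main theorem of \cite{GK}, which says that the collineation varieties of a pencil are rational normal curves and computes their degrees. See Theorem~\ref{thm: pencils}. The proof rests on one identity: a $k\times(k+1)$ matrix annihilates the vector of its signed maximal minors.
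\item As an application, we classify the second collineation varieties of nets. See Theorem~\ref{thm: nets} and Corollary~\ref{cor: smooth}. For matrices of size $2\times n$ and $3\times 3$, this is done in \cite{GK} with lists of orbits and computer calculations. Our argument needs neither, and it applies to all sizes. We do not repeat the orbit-by-orbit tables of \cite{GK}.
\end{itemize}

The proof for pencils in \cite{GK} puts the pencil in Kronecker normal form and follows the ideal of minors through an induction on the blocks. The case of submaximal minors of a regular symmetric pencil is due to Fevola, Mandelshtam and Sturmfels \cite[Sec.~3]{FMS}, who use the Weierstrass--Segre normal form. The recent study of pencils in \cite{GGK} is also based on Kronecker's classification.

The earlier work closest to our method is that of Eisenbud, Green, Hulek and Popescu, and the idea that linear syzygies force a restricted linear system to be complete can be found there. In fact, Theorem~\ref{thm: pencils} can be deduced from \cite[Thm.~1.2 and Rem.~1.5]{EGHP}, proved with hypercohomology spectral sequences, together with the theorem that generic determinantal ideals are linearly presented \cite{Las,Kur}. We use neither result. We only write down the obvious linear relations among the minors, and we never need to know that they generate all relations.

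\section{Preliminaries}

Let $T\in V_1\otimes V_2\otimes V_3$, where $V_i$ is a complex vector space of dimension $n_i$. After choosing bases, $T$ is an $n_2\times n_3$ matrix
\[
M(x)=\textstyle\sum_i x_iA_i
\]
of linear forms on $V_1^*$. The tensor is \emph{concise} if the matrices $A_i$ are linearly independent, their columns together span $\bbC^{n_2}$, and their rows together span $\bbC^{n_3}$.

For $k\geq 1$, let $L_k(T)\subseteq S^kV_1$ be the linear span of the minors of size $k$ of $M$. By multilinearity of the determinant, this span does not change if $M$ is replaced by $PMQ$, with $P$ and $Q$ constant invertible matrices. If $L_k(T)\neq0$, the \emph{$k$-th collineation variety} $\scrC^1_k(T)$ is the closure of the image of the rational map
\[
\bbP V_1^*\dashrightarrow \bbP(\Lambda^kV_2\otimes\Lambda^kV_3)
\]
given by the minors. Inside its linear span, $\scrC^1_k(T)$ is parameterized by any basis of $L_k(T)$. The varieties $\scrC^2_k(T)$ and $\scrC^3_k(T)$ are obtained by permuting the factors.

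The \emph{base locus} $B^1_k(T)$ is the subscheme of $\bbP V_1^*$ cut out by $L_k(T)$. It is supported on the points $x$ with $\rank M(x)<k$. We write $I(B)$ for the saturated ideal of a scheme $B$, and we regard the empty scheme as finite of degree $0$.

\section{Pencils}

In this section $n_1=2$. The following statement contains \cite[Thm.~3.1 and Lemma~3.2]{GK}. It requires neither conciseness nor any condition on $n_2$ and $n_3$.

\begin{theorem}\label{thm: pencils}
Let $T\in V_1\otimes V_2\otimes V_3$ with $n_1=2$, and let $k\geq1$. Assume that $B^1_k(T)$ is finite of degree $p$, and let $F\in S^pV_1$ be its equation. Then
\[
L_k(T)=F\cdot S^{k-p}V_1 .
\]
In particular, $\scrC^1_k(T)$ is a rational normal curve of degree $k-p$ when $p<k$, and a point when $p=k$.
\end{theorem}

We work in an affine coordinate $t$. The point is that the span of the minors is closed under multiplication by $t$, as far as the degree allows.

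\begin{lemma}\label{lemma: shift}
Let $A_0,A_1$ be complex matrices of the same size with $\rank A_1\geq k$, and let $L\subseteq\bbC[t]$ be the linear span of the minors of size $k$ of $A_0+tA_1$. If $g\in L$ and $\deg g<k$, then $tg\in L$.
\end{lemma}

\begin{proof}
Each minor of size $k$ of $PA_1Q$ is a nonzero polynomial in the entries of $P$ and $Q$, as one sees by taking permutation matrices. After a generic change of bases, we may therefore assume that all minors of size $k$ of $A_1$ are nonzero. Then every minor $\Delta$ of size $k$ of $A_0+tA_1$ has degree exactly $k$, so $t\Delta$ has a nonzero class in the vector space $\bbC[t]/L$. We claim that all these classes are proportional.

Let $A_0'+tA_1'$ be a $k\times(k+1)$ submatrix, and let $v$ be the column vector of its maximal minors, taken with alternating signs. The Laplace expansion of a determinant with a repeated row gives $(A_0'+tA_1')v=0$. Hence, entry by entry,
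\[
A_1'\,(tv)=-A_0'\,v\equiv0 \pmod L .
\]
Since $A_1'$ has rank $k$, the classes of the $k+1$ entries of $tv$ satisfy $k$ independent linear relations, so they are proportional. By transposition, the same holds for a $(k+1)\times k$ submatrix. One can pass from any $k\times k$ submatrix to any other by exchanging one column or one row at a time, and the claim follows.

Now fix one minor $\Delta$. As $g$ is a linear combination of minors, the claim gives $tg=c\,t\Delta+h$ with $c\in\bbC$ and $h\in L$. Both $tg$ and $h$ have degree at most $k$, while $t\Delta$ has degree $k+1$. Thus $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: pencils}]
The base locus is not the whole line, so we may choose coordinates in which $M=x_0A_0+x_1A_1$ with $\rank A_1\geq k$. Setting $(x_0,x_1)=(1,t)$ identifies $L_k(T)$ with the space $L$ of Lemma~\ref{lemma: shift}. Let $f\in L$ be a nonzero element of the smallest degree $d$. By the lemma,
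\[
f,\ tf,\ \dots,\ t^{k-d}f\in L .
\]
These polynomials form a basis of $L$: subtracting a combination of them from any element of $L$, we can lower its degree below $d$, and then it is zero.

Homogenizing, we get $L_k(T)=F\cdot S^{k-d}V_1$ with $F=x_0^df(x_1/x_0)$. Hence $F$ is an equation of the base locus, and $d=p$. After cancelling $F$, the variety $\scrC^1_k(T)$ is parameterized by $(x_0^{k-p}:x_0^{k-p-1}x_1:\dots:x_1^{k-p})$, as required.
\end{proof}

The same proof works over any infinite field. In the terminology of Iarrobino \cite{Iar}, the claim in Lemma~\ref{lemma: shift} says that $\tau(L)=\dim(L+tL)-\dim L$ equals $1$. The last step, that such a space consists of the multiples of one form, is well known.

\section{Nets}

In this section, $T$ is concise, $n_1=3$ and $k=2$. Write $M=x_1A_1+x_2A_2+x_3A_3$, $L=L_2(T)$ and $B=B^1_2(T)$. If $B$ is not finite, the quadrics in $L$ have a common factor, and so $\dim L\leq3$.

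A symmetric $3\times3$ matrix $S$ defines a linear functional on quadrics by $x_ix_j\mapsto S_{ij}$, and changes of the coordinates $x$ act on $S$ by congruence. Let $L^\perp$ be the space of those $S$ which annihilate $L$, so that $\dim L^\perp=6-\dim L$. Theorem~\ref{thm: pencils} will control the singular elements of $L^\perp$. The next lemma deals with the invertible ones. The passage to commuting symmetric matrices in its proof is borrowed from the theory of flat bilinear forms of Cartan and Moore, see \cite{Moo}.

\begin{lemma}\label{lemma: invertible}
If $L^\perp$ contains an invertible matrix, then $\dim L\leq3$.
\end{lemma}

\begin{proof}
For $v\in\bbC^{n_3}$, let $X_v$ be the $n_2\times3$ matrix with columns $A_1v,A_2v,A_3v$, so that $M(x)v=X_vx$. By conciseness, the matrices $X_v$ form a space of dimension $n_3$. The entries of the matrices $(Mv)(Mw)^\tr-(Mw)(Mv)^\tr$ span $L$. Therefore $S\in L^\perp$ if and only if
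\begin{equation}\label{eqn: perp}
X_vSX_w^\tr=X_wSX_v^\tr\qquad\text{for all } v,w .
\end{equation}
We may assume that $B$ is finite and that $L^\perp$ contains the identity matrix. Then, for all $v,w$,
\begin{equation}\label{eqn: flat}
X_vX_w^\tr=X_wX_v^\tr,\qquad\text{or equivalently}\qquad \textstyle\sum_{i=1}^3A_iv\wedge A_iw=0 .
\end{equation}

Let $\Gamma\subseteq\bbP^2$ be the union of $B$ and the conic $x^\tr x=0$. The spaces $\ker M(x)$ with $x\in\Gamma$ consist of finitely many hyperplanes and a one-parameter family of subspaces of codimension at least $2$. Choose $u\in\bbC^{n_3}$ outside all of them. Then $\bbP(\ker X_u)$ does not meet $\Gamma$, so it is empty or a point.

Suppose it is empty. Then $X_u^\tr$ is surjective, and \eqref{eqn: flat} gives $\im X_v\subseteq\im X_u$ for all $v$. By conciseness $n_2=3$, and after row operations on $M$ we may assume that $X_u$ is the identity. By \eqref{eqn: flat}, the matrices $X_v$ are now symmetric and commute, so by \eqref{eqn: perp} they belong to $L^\perp$. If $n_3\geq3$, this gives $\dim L\leq3$. If $n_3\leq2$, then $M$ has at most three minors of size $2$.

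Suppose it is a point. Since the point is not on $\Gamma$, after an orthogonal change of coordinates it is $(1:0:0)$, and $\rank A_1\geq2$. The image of $X_u^\tr$ is spanned by the last two basis vectors. Thus \eqref{eqn: flat} shows that $A_2v$ and $A_3v$ lie in the plane $E=\im X_u$ for all $v$. By \eqref{eqn: flat} again, $A_1v\wedge A_1w\in\Lambda^2E$ for all $v,w$, and so $\im A_1=E$. By conciseness $n_2=2$. Now \eqref{eqn: flat} says that the $X_v$ form an isotropic subspace of the symplectic space $\bbC^2\oplus\bbC^2\oplus\bbC^2$. Hence $n_3\leq3$, and again $M$ has at most three minors of size $2$.
\end{proof}

\begin{theorem}\label{thm: nets}
Let $T$ be a concise tensor with $n_1=3$ and $L\neq0$. If $\dim L\geq4$ or $B=\emptyset$, then $L=I(B)_2$ and $B$ is finite of degree $6-\dim L$. In all cases, $\scrC^1_2(T)$ is a variety of minimal degree in its span, namely:
\begin{itemize}
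\item the Veronese surface, if $\dim L=6$;
\item the cubic scroll $S_{(1,2)}$, if $\dim L=5$;
\item a quadric surface, if $\dim L=4$; it is smooth when $B$ is reduced, and a cone otherwise;
\item a smooth conic, if $L=\langle a^2,ab,b^2\rangle$ for independent linear forms $a,b$;
\item a plane, if $\dim L=3$ and $L$ is not of this form;
\item a line if $\dim L=2$, and a point if $\dim L=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $B$ is finite, and let $S\in L^\perp$ be singular. In suitable coordinates the last row and column of $S$ vanish, so the functional $S$ factors through restriction to the line $\ell=\{x_3=0\}$. Theorem~\ref{thm: pencils}, applied to the pencil $M|_\ell$, says that $L|_\ell$ consists of all quadrics on $\ell$ vanishing on $B\cap\ell$. In particular it contains $I(B)_2|_\ell$, and so $S$ annihilates $I(B)_2$.

If $B=\emptyset$, it follows that $L^\perp$ has no nonzero singular element. Then $\dim L^\perp\leq1$, so this is a special case of $\dim L\geq4$.

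Let $\dim L\geq4$. Then $B$ is finite, and all elements of $L^\perp$ are singular by Lemma~\ref{lemma: invertible}. They all annihilate $I(B)_2$, whence $L=I(B)_2$. A scheme of degree at most $3$ imposes independent conditions on conics, and a larger one contains a subscheme of degree $3$. Therefore $\deg B=6-\dim L\leq2$. The images are now the classical ones, as in \cite[Lemma~4.1]{GK}. All conics give the Veronese surface, and the conics through a point give the cubic scroll. If $\deg B=2$, write $I(B)=(x_3,q)$ with $q$ a quadric in $x_1,x_2$. The birational parameterization $(z_1:z_2:z_3:z_4)=(x_1x_3:x_2x_3:x_3^2:q)$ gives the surface $q(z_1,z_2)=z_3z_4$, which is smooth exactly when $q$ has distinct roots.

Let $\dim L=3$. If $\scrC^1_2(T)$ is not the whole plane, it is an irreducible nondegenerate curve. It is then the image of a general line under a map given by quadrics, so it is a smooth conic. This means that $L$ has a basis with $q_0q_2=q_1^2$. Write $q_1/q_0=b/a$ in lowest terms. Then $a^2$ divides $q_0$, so $a,b$ are linear and $L=\langle a^2,ab,b^2\rangle$. Conversely, such a space parameterizes a conic. The cases $\dim L\leq2$ are clear.
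\end{proof}

We recover \cite[Thm.~4.4]{GK} as a consequence.

\begin{corollary}\label{cor: smooth}
Let $n_1=n_2=n_3=3$, and suppose that $\det M$ defines a smooth cubic curve. Then $\scrC^i_2(T)$ is the Veronese surface for $i=1,2,3$.
\end{corollary}

\begin{proof}
The tensor is concise, because $\det M$ is nonzero and does not define a cone. By Theorem~\ref{thm: nets}, it suffices to show that the base loci on the three factors are empty. At a point of $B^1_2(T)$, all minors of size $2$ of $M$ would vanish, and hence so would all partial derivatives of $\det M$. A base point on the second or third factor would give, after a change of basis, a row or a column of $M$ whose entries are multiples of a single linear form. This form would divide $\det M$. Both conclusions contradict smoothness.
\end{proof}

\section{Future directions}

Both theorems come from the equality $L_k(T)=I(B^1_k(T))_k$. It can fail as soon as $n_1=4$. As in \cite[Ex.~6.1]{GK}, a generic $3\times3$ matrix of linear forms in four variables has nine minors of size $2$ with no common zero, while the space of quadrics has dimension ten. In between lies the case of nets with $k\geq3$. We do not know an argument as elementary as Lemma~\ref{lemma: shift} in this case, and it would be interesting to find one.

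\end{document}
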